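\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{The zero-radius limit of a rigid disc in a viscous fluid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dashti and Robinson on a rigid disc
carried by a viscous incompressible fluid in the plane: as the radius $r$
tends to zero, the velocity converges to a solution of the Navier--Stokes
equations and the centre of the disc follows a particle path of that solution.
The initial velocities need only be bounded in $H^1$ and weakly convergent.
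A single Gronwall estimate shows that the coupled flow stays within
$O(r^\alpha)$, for every $\alpha<1$, of the flow without the disc that has the
same initial velocity. The only a priori bound used for the coupled system is
its energy identity, and the proof also covers a disc that is free to rotate.
\end{abstract}

\section{Introduction}

A small solid particle released in a flow is expected to trace out the path of
a fluid particle. Dashti \& Robinson (2011) formulated this as a theorem about
one non-rotating disc in the plane. Our purpose is to prove their theorem by an
elementary argument.

The fluid has viscosity $\nu>0$, the disc $B(t)$ has radius $r$, centre
$h_r(t)$ and angular velocity $\omega_r(t)$, and both have density one. The
velocity $U_r$ and pressure $P_r$ of the fluid satisfy
\begin{align}
\partial_tU_r+(U_r\cdot\nabla)U_r=\nabla\cdot\Sigma_r,\qquad
\nabla\cdot U_r=0&\qquad\text{outside }B(t),\label{fluid}\\
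U_r=\dot h_r+\omega_r(x-h_r)^\perp&\qquad\text{on }\partial B(t),\label{noslip}\\
M\ddot h_r=-\int_{\partial B(t)}\Sigma_r\bn\,\ud\Gamma,&\qquad h_r(0)=0.\label{newton}
\end{align}
Here $\Sigma_r=-P_r\mathrm{Id}+2\nu D(U_r)$, $D$ is the symmetric gradient,
$\bn$ is the unit normal pointing into the disc, and $M=\pi r^2$. With
$J=\pi r^4/2$, we close the system by either
\begin{equation}\label{spin}
\text{(a)}\quad\omega_r\equiv0\qquad\text{or}\qquad\text{(b)}\quad
J\dot\omega_r=-\int_{\partial B(t)}(x-h_r)^\perp\cdot\Sigma_r\bn\,\ud\Gamma.
\end{equation}
Dashti and Robinson consider case (a) and leave (b) as an open problem. They
assume that the initial velocities are bounded in $H^1$ and converge weakly in
$L^2$. Their theorem says that $U_r$ converges to a solution of the
Navier--Stokes equations in $\R^2$, and that $h_r$ converges to a particle
trajectory of this solution.

The difficulty is that the kinetic energy controls $r|\dot h_r|$ but not
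$|\dot h_r|$. Dashti and Robinson deal with this through $H^2$ bounds that are
uniform in $r$, and Silvestre \& Takahashi (2014) follow the same plan for a
ball in $\R^3$. Lacave \& Takahashi (2017) have questioned the uniform elliptic
estimates in these two papers; they use instead decay estimates for the
fluid--disc semigroup, and obtain the limit equations for small $L^2$ data. The
limit equations are also derived by He \& Iftimie (2019) for a body of large
density, and by Feireisl, Roy \& Zarnescu (2022) for many bodies. These last
three results concern the limiting fluid rather than the limiting trajectory.

The work closest to ours is that of Bravin \& Ne\v casov\'a (2024). They
identify the trajectory by estimating the relative energy between $U_r$ and a
modification of the limit flow that is constant on the body. They treat weak
solutions and bodies of general shape, in two and three dimensions. In the
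plane, however, they require the limiting initial velocity to lie in $H^k$ with
$k>2$ and the initial data to converge at an algebraic rate, so their result
does not contain the theorem above. Bravin, Feireisl, Roy \& Zarnescu (2026)
extend the method to clouds of balls, again with a classical limit flow and a
rate for the data.

We take from Bravin and Ne\v casov\'a the idea that a rate of convergence in
the energy norm determines the velocity of the body. Two changes make the
argument both short and strong enough for the full theorem.

First, we compare $U_r$ not with the limit flow but with the Navier--Stokes
solution $W_r$ \emph{that has the same initial velocity as $U_r$}. There is
then no initial error, so we obtain a rate without assuming one. All
compactness arguments for the velocity are applied to $W_r$, where there is no
disc.

Second, in the frame of the disc the coupled system is just the Navier--Stokes
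system restricted to a fixed subspace of velocity fields, that is, a Galerkin
approximation. We can therefore subtract the two equations, as in the error
analysis of finite elements (Heywood \& Rannacher 1982). The correction that
maps into this subspace is independent of time and bounded on $L^2$, so its
time derivative is estimated in one line. We need neither the Bogovski\u{\i}
operator nor the pointwise bounds on derivatives of the velocity and pressure
used by Bravin and Ne\v casov\'a. Nor do we need any estimate for the Stokes
problem outside the disc.

Section~\ref{sec:prelim} sets up the equations and recalls some classical facts
about the whole plane. Section~\ref{sec:Z} constructs the correction,
Section~\ref{sec:bound} compares $U_r$ with $W_r$, and Section~\ref{sec:limit}
states and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

Function spaces are over $\R^2$ unless a domain is indicated, and
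$(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2$. We
write $B_r=\{|y|<r\}$ and $\Omega_r=\{|y|>r\}$, and $\av{f}{r}$ for the mean of
$f$ over $B_r$. Let $H$ and $V$ be the spaces of divergence-free vector fields
in $L^2$ and $H^1$ respectively. The form
$b(f,\varphi,\phi)=((f\cdot\nabla)\varphi,\phi)$ satisfies
\begin{equation}\label{skew}
b(f-a,\phi,\phi)=0\qquad\text{for }f,\phi\in V,\ a\in\R^2.
\end{equation}

We extend $U_r$ to the disc by the formula in (\ref{noslip}), and set
\[
u_r(y,t)=U_r(y+h_r(t),t),
\]
with $p_r$ and $\sigma_r$ obtained from $P_r$ and $\Sigma_r$ in the same way.
As in Dashti \& Robinson (2011), a solution means a strong solution in the
sense of Takahashi \& Tucsnak (2004): for every $T>0$,
\begin{gather*}
u_r\in L^2(0,T;H^2(\Omega_r))\cap C([0,T];H^1(\Omega_r))\cap H^1(0,T;L^2(\Omega_r)),\\
\nabla p_r\in L^2(0,T;L^2(\Omega_r)),\qquad h_r\in H^2(0,T),\qquad\omega_r\in H^1(0,T).
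\end{gather*}
No uniformity in $r$ is assumed here. Let $V_r$ consist of those $\phi\in V$
that are constant on $B_r$ in case (a), and of those that have the form
$a+\lambda y^\perp$ on $B_r$ in case (b). Then
$u_r\in C([0,T];V_r)\cap H^1(0,T;H)$ and $\dot h_r=\av{u_r}{r}$. For almost
every $t$ we have the usual variational identity
\begin{equation}\label{var}
(\partial_tu_r,\phi)+\nu(\nabla u_r,\nabla\phi)+b(u_r-\dot h_r,u_r,\phi)=0
\qquad\text{for all }\phi\in V_r.
\end{equation}

To check this we may assume that $\phi$ has compact support (see
Remark~\ref{r:dense}). Multiply the equation
$\partial_tu_r+((u_r-\dot h_r)\cdot\nabla)u_r-\nabla\cdot\sigma_r=0$ by $\phi$
and integrate by parts over $\Omega_r$. If $\phi=a+\lambda y^\perp$ on $B_r$,
with $\lambda=0$ in case (a), then by (\ref{newton}) and (\ref{spin}) the
boundary term is
\[
-\int_{\partial B_r}\sigma_r\bn\cdot\phi\,\ud\Gamma
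=M\ddot h_r\cdot a+J\dot\omega_r\lambda
=\int_{B_r}\partial_tu_r\cdot\phi\,\ud y.
\]
The viscous term is $2\nu(D(u_r),D(\phi))=\nu(\nabla u_r,\nabla\phi)$. The disc
contributes nothing to $b$, since there
$((u_r-\dot h_r)\cdot\nabla)u_r=-\omega_r^2y$, which is orthogonal to $\phi$ in
$L^2(B_r)$. This gives (\ref{var}).

Taking $\phi=u_r$ and using (\ref{skew}) we obtain the energy identity
\begin{equation}\label{energy}
\|u_r(t)\|^2+2\nu\int_0^t\|\nabla u_r\|^2\,\ud s=\|u_r(0)\|^2.
\end{equation}

Next we recall the classical theory of the fluid without the disc. Put
\begin{align*}
E_T&=C([0,T];L^2)\cap L^2(0,T;H^1),\\
X_T&=L^2(0,T;H^2)\cap H^1(0,T;H),
\end{align*}
and note that $X_T$ is continuously embedded in $C([0,T];V)$.

\begin{theorem}[Leray 1933; Ladyzhenskaya 1969; see also Temam 1977]\label{thm:NS}
For each $W_0\in V$ and $T>0$ there is a unique $W\in X_T$ such that $W(0)=W_0$
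and, for almost every $t$,
\begin{equation}\label{NS}
(\partial_tW,\phi)+\nu(\nabla W,\nabla\phi)+b(W,W,\phi)=0
\qquad\text{for all }\phi\in V.
\end{equation}
If $\|W_0\|_{H^1}\le K$ then $\|W\|_{X_T}\le C(K,T,\nu)$, and two such
solutions satisfy $\|W-W'\|_{E_T}\le C(K,T,\nu)\|W_0-W_0'\|$.
\end{theorem}

If $W$ is such a solution and $h\in H^1(0,T;\R^2)$, the chain rule shows that
$v(y,t)=W(y+h(t),t)$ belongs to $X_T$, with
\begin{equation}\label{chain}
\partial_tv=(\partial_tW)(\cdot+h,t)+(\dot h\cdot\nabla)v.
\end{equation}
So in the moving frame the Navier--Stokes equations read
\begin{equation}\label{NSh}
(\partial_tv,\phi)+\nu(\nabla v,\nabla\phi)+b(v-\dot h,v,\phi)=0
\qquad\text{for all }\phi\in V.
\end{equation}
For $h=h_r$ this is (\ref{var}) with $V$ in place of $V_r$.

Finally we record the Sobolev inequalities that we use. For $0<\eps<1/2$,
H\"older's inequality and the embedding $H^1\subset L^{2/\eps}$ give
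\begin{equation}\label{small}
\|f\|_{L^q(B_{2r})}\le c_\eps\,r^{2/q-\eps}\|f\|_{H^1}\quad(q=2,4),
\qquad\text{and so}\qquad
|\av{f}{r}|\le c_\eps\,r^{-\eps}\|f\|_{H^1}.
\end{equation}
We also have
\begin{equation}\label{modulus}
|f(x)-f(x')|\le c\,\|f\|_{H^2}\,\mu(|x-x'|),\qquad
\mu(s)=s\sqrt{\log(\mathrm e+1/s)}.
\end{equation}
This follows from Fourier inversion and the Cauchy--Schwarz inequality, because
$\int_{\R^2}\min\{1,s|\xi|\}^2(1+|\xi|^2)^{-2}\,\ud\xi\le c\,\mu(s)^2$.

\section{Properties of the cut-off operator $Z_r$}\label{sec:Z}

We need to make a divergence-free field constant on $B_r$ by changing it only
in $B_{2r}$. We do this by cutting off a stream function, a standard device for
small obstacles (Iftimie, Lopes Filho \& Nussenzveig Lopes 2006; He \& Iftimie
2019). The constant is a local mean, as in the restriction operator of Feireisl
et al (2022).

\begin{lemma}\label{lem:Z}
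For each $r>0$ there is a linear map $Z_r:H\to H$ such that
\[
Z_rv=v-\av{v}{2r}\ \text{ in }B_r,\qquad
Z_rv=0\ \text{ outside }B_{2r},\qquad
\|Z_rv\|\le c\,\|v\|.
\]
If $v\in V$ then $Z_rv\in V$, so that $v-Z_rv\in V_r$, and
\[
r^{-1}\|Z_rv\|+\|\nabla Z_rv\|\le c\,\|\nabla v\|_{L^2(B_{2r})}.
\]
The constant $c$ does not depend on $r$.
\end{lemma}

\begin{proof}
The statement is invariant under dilations, so we take $r=1$. Since
$v-\av{v}{2}$ is divergence-free, it equals $\nabla^\perp\psi$ in $B_2$ for a
unique $\psi\in H^1(B_2)$ of mean zero. Fix $\chi\in C_c^\infty(B_2)$ with
$\chi=1$ on $B_1$, and set $Z_1v=\nabla^\perp(\chi\psi)$. The Poincar\'e
inequality for $\psi$ gives
\[
\|\psi\|_{H^1(B_2)}\le c\,\|v-\av{v}{2}\|_{L^2(B_2)}\le c\,\|v\|.
\]
If $v\in V$, the Poincar\'e inequality for $v$ then gives
$\|\psi\|_{H^2(B_2)}\le c\,\|\nabla v\|_{L^2(B_2)}$. Both estimates follow.
\end{proof}

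\begin{remark}\label{r:dense}
If $\phi\in V_r$, the fields $Z_R\phi$ with $R\ge r$ have compact support, lie
in $V_r$ and are bounded in $H^1$. As $R\to\infty$ they converge weakly to
$\phi$, since $\av{\phi}{2R}\to0$. This justifies the reduction to compact
support in the derivation of (\ref{var}).
\end{remark}

\section{Uniform bounds on the disturbance caused by the disc}\label{sec:bound}

The next lemma is the only place where the interaction between the fluid and
the disc is estimated.

\begin{lemma}\label{lem:compare}
Let $0<r\le1$, and consider a solution of (\ref{fluid})--(\ref{spin}) with
$\|u_r(0)\|_{H^1}\le K$. Let $W_r$ be the solution of (\ref{NS}) with
$W_r(0)=u_r(0)$. Then for all $T>0$ and $0<\alpha<1$,
\[
\|U_r-W_r\|_{E_T}
+\Big(\int_0^T|\dot h_r(t)-W_r(h_r(t),t)|^2\,\ud t\Big)^{1/2}\le C\,r^\alpha,
\]
where $C$ depends only on $K$, $T$, $\nu$ and $\alpha$.
\end{lemma}

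\begin{proof}
Let $\eps=(1-\alpha)/3$. We write $u=u_r$ and $h=h_r$, and define
\[
v(y,t)=W_r(y+h(t),t),\qquad z=Z_rv,\qquad w=u-v+z.
\]
Then $w\in C([0,T];V_r)\cap H^1(0,T;H)$ and $w(0)=z(0)$. Set
\[
g(t)=\|u(t)\|_{H^1}+\|W_r(t)\|_{H^2}+\|\partial_tW_r(t)\|.
\]
By (\ref{energy}), Theorem~\ref{thm:NS} and (\ref{small}),
\[
\int_0^Tg^2\,\ud t\le C,\qquad\|v\|_{H^1}\le C,\qquad
|\dot h|=|\av{u}{r}|\le Cr^{-\eps}g.
\]
Lemma~\ref{lem:Z}, together with (\ref{small}) applied to $\nabla v$, gives
\begin{equation}\label{z}
\|z\|\le Cr,\qquad
\|z\|_{H^1}\le c\,\|\nabla v\|_{L^2(B_{2r})}\le C\min\{1,r^{1-\eps}g\}.
\end{equation}
Since $\partial_tz=Z_r\partial_tv$ and $Z_r$ is bounded on $H$, (\ref{chain})
and (\ref{z}) give
\begin{equation}\label{zt}
\|\partial_tz-(\dot h\cdot\nabla)z\|\le C(g+|\dot h|)\le Cr^{-\eps}g.
\end{equation}

Now subtract (\ref{NSh}) from (\ref{var}), with $\phi=w$ in both. As
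$u-v=w-z$, the difference of the nonlinear terms is
$b(u-\dot h,w-z,w)+b(w-z,v,w)$. Using (\ref{skew}) we find
\begin{align*}
\frac12\frac{\ud}{\ud t}\|w\|^2+\nu\|\nabla w\|^2
={}&-b(w,v,w)+\nu(\nabla z,\nabla w)+(\partial_tz-(\dot h\cdot\nabla)z,w)\\
&+b(u,z,w)+b(z,v,w).
\end{align*}
For the first term on the right we use Ladyzhenskaya's inequality
$\|w\|_{L^4}^2\le c\,\|w\|\,\|\nabla w\|$. All the other terms are integrals
over $B_{2r}$, and for them we use (\ref{small}), (\ref{z}) and (\ref{zt}):
\begin{align*}
|b(w,v,w)|&\le\|\nabla v\|\,\|w\|_{L^4}^2\le C\,\|w\|\,\|w\|_{H^1},\\
|(\nabla z,\nabla w)|&\le Cr^{1-\eps}g\,\|w\|_{H^1},\\
|(\partial_tz-(\dot h\cdot\nabla)z,w)|
&\le Cr^{-\eps}g\,\|w\|_{L^2(B_{2r})}\le Cr^{1-2\eps}g\,\|w\|_{H^1},\\
|b(u,z,w)+b(z,v,w)|
&\le\big(\|u\|_{L^4(B_{2r})}\|\nabla z\|+\|z\|_{L^4(B_{2r})}\|\nabla v\|\big)
\|w\|_{L^4(B_{2r})}\\
&\le Cr^{1-2\eps}g\,\|w\|_{H^1}.
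\end{align*}
Young's inequality now yields
\[
\frac{\ud}{\ud t}\|w\|^2+\nu\|\nabla w\|^2\le C\,\|w\|^2+Cr^{2-4\eps}g^2.
\]
Since $\|w(0)\|\le Cr$, Gronwall's inequality gives
$\|w\|_{E_T}\le Cr^{1-2\eps}$. By (\ref{z}) the same bound holds for $z$, and
therefore
\begin{equation}\label{rate}
\|U_r-W_r\|_{E_T}=\|u-v\|_{E_T}\le Cr^{1-2\eps}.
\end{equation}

Finally, $\dot h=\av{u}{r}$ and $W_r(h(t),t)=v(0,t)$. Hence by (\ref{small})
and (\ref{modulus}),
\[
|\dot h-W_r(h,t)|\le|\av{u-v}{r}|+|\av{v}{r}-v(0,t)|
\le Cr^{-\eps}\|u-v\|_{H^1}+C\mu(r)\,g.
\]
By (\ref{rate}), the norm of the right-hand side in $L^2(0,T)$ is at most
$Cr^{1-3\eps}=Cr^\alpha$.
\end{proof}

\section{The flow and the trajectory in the limit of zero radius}\label{sec:limit}

It remains to let $r\to0$ in the solutions $W_r$, which do not involve the disc.

\begin{theorem}\label{thm:main}
For $0<r\le1$ consider solutions of (\ref{fluid})--(\ref{spin}), in either case
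(a) or case (b). Suppose that $\|\nabla u_r(0)\|$ is bounded and that
$u_r(0)\rightharpoonup u_0$ in $L^2$ as $r\to0$, so that $u_0\in V$. Let $U$ be
the solution of the Navier--Stokes equations (\ref{NS}) with $U(0)=u_0$. Then
for every $T>0$ the following hold as $r\to0$.
\begin{itemize}
\item[i)] $U_r\to U$ weakly in $L^2(0,T;H^1)$, and strongly in
\[
C([0,T];L^2(B_R))\cap L^2(0,T;H^1(B_R))\qquad\text{for every }R>0.
\]
If $u_r(0)\to u_0$ strongly in $L^2$, then $U_r\to U$ strongly in $E_T$.

\item[ii)] $h_r\to h$ in $H^1(0,T;\R^2)$, and hence uniformly, where $h$ is the
unique absolutely continuous solution of
\begin{equation}\label{ode}
\dot h(t)=U(h(t),t),\qquad h(0)=0.
\end{equation}

\item[iii)] In the frame of the disc, $u_r$ converges in the same senses as in
(i) to $u(y,t)=U(y+h(t),t)$. This limit belongs to $X_T$ and satisfies
(\ref{NSh}) with $u(0)=u_0$.
\end{itemize}
\end{theorem}

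In case (a) we have $\nabla u_r(0)=0$ in $B_r$, so our hypothesis follows from
the bound in $H^1(\Omega_r)$ assumed by Dashti \& Robinson (2011). Thus
Theorem~\ref{thm:main} contains their main theorem.

\begin{proof}
It is enough to show that every sequence $r\to0$ has a subsequence along which
the conclusions hold. Along any such sequence $u_r(0)$ is bounded in $H^1$. So
Lemma~\ref{lem:compare} applies with a fixed constant, and $W_r$ is bounded in
$X_T$.

\emph{i)} By Lemma~\ref{lem:compare} we may replace $U_r$ by $W_r$. Pass to a
subsequence such that $W_r\rightharpoonup W$ in $X_T$. The embeddings
$H^1(B_R)\subset L^2(B_R)$ and $H^2(B_R)\subset H^{3/2}(B_R)$ are compact, so
the Aubin--Lions lemma (Simon 1987, Corollary 4) gives
\begin{equation}\label{loc}
W_r\to W\quad\text{in }C([0,T];L^2(B_R))\cap L^2(0,T;H^{3/2}(B_R))
\quad\text{for every }R.
\end{equation}
In particular $W(0)=u_0$. The terms $(W_r\cdot\nabla)W_r$ are bounded in
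$L^2(0,T;L^2)$ and converge to $(W\cdot\nabla)W$ locally in $L^1$, hence weakly
in $L^2(0,T;L^2)$. Thus $W$ satisfies (\ref{NS}), and $W=U$ by uniqueness. If
the data converge strongly, then $W_r\to U$ in $E_T$ by the last estimate of
Theorem~\ref{thm:NS}.

\emph{ii)} Problem (\ref{ode}) has at most one solution by Osgood's criterion,
since (\ref{modulus}) holds, $\|U\|_{H^2}\in L^1(0,T)$ and
$\int_0^1\ud s/\mu(s)=\infty$. (This uniqueness is well known; see Chemin \&
Lerner 1995 and Dashti \& Robinson 2009.)

Since $H^2\subset L^\infty$, Lemma~\ref{lem:compare} shows that $\dot h_r$ is
bounded in $L^2(0,T)$. So the curves $h_r$ stay in a fixed disc $B_R$, and by
the Arzel\`a--Ascoli theorem a subsequence converges uniformly to some $h$ with
$h(0)=0$. By (\ref{modulus}),
\[
|\dot h_r-U(h,t)|\le|\dot h_r-W_r(h_r,t)|+\|W_r-U\|_{L^\infty(B_R)}
+c\,\|U\|_{H^2}\,\mu(|h_r-h|).
\]
Each term on the right tends to zero in $L^2(0,T)$: the first by
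Lemma~\ref{lem:compare}, the second by (\ref{loc}) and
$H^{3/2}(B_R)\subset L^\infty(B_R)$, and the third by uniform convergence.
Hence $h$ solves (\ref{ode}) and $h_r\to h$ in $H^1(0,T;\R^2)$.

\emph{iii)} We write
\[
u_r-u=(U_r-U)(\cdot+h_r,t)+\big[U(\cdot+h_r,t)-U(\cdot+h,t)\big].
\]
As $h_r$ is bounded, the strong convergences in (i) pass to the first term. The
second tends to zero in $C([0,T];H^1)$, because $h_r\to h$ uniformly and
$\{U(t):0\le t\le T\}$ is compact in $H^1$. Weak convergence in $L^2(0,T;H^1)$
then follows from the bound (\ref{energy}). That $u$ lies in $X_T$ and solves
(\ref{NSh}) was noted after Theorem~\ref{thm:NS}.
\end{proof}

\begin{remark}
Strong convergence on the whole plane holds only if the data converge strongly.
Indeed, suppose that $\|u_r(0)-u_0\|\ge\delta>0$ along a sequence. Since
$W_r-U$ is bounded in $H^1(0,T;L^2)$, we have $\|W_r(t)-U(t)\|\ge\delta/2$ on
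an interval $[0,t_0]$ independent of $r$. By Lemma~\ref{lem:compare}, $U_r$
then fails to converge to $U$ in $L^2(0,T;L^2)$. The hypotheses allow this: take
$u_r(0)=u_0+u_0(\cdot-x_r)$, where $u_0\in V$ is nonzero, compactly supported
and zero on $B_1$, and $|x_r|$ is large and tends to infinity. For weakly
convergent data, the strong convergence stated in Section 4 of Dashti \&
Robinson (2011) must therefore be read locally in space.
\end{remark}

\section{Conclusion}

For initial velocities bounded in $H^1$, a disc of radius $r$ changes the flow
by $O(r^\alpha)$ in the energy norm, for every $\alpha<1$. Recovering the
velocity of the disc from this norm costs only a factor $r^{-\eps}$. These two
facts reduce the theorem of Dashti and Robinson to the classical theory of the
Navier--Stokes equations in the plane.

Rotation causes no additional work, since it only enlarges the space $V_r$ and
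leaves the identity $\dot h_r=\av{u_r}{r}$ unchanged. The restriction to a
non-rotating disc can therefore be dropped, with no further assumption on the
size, smoothness or rate of convergence of the $H^1$ initial data.

\section*{References}
{\footnotesize
\begin{description}

\item\textsc{Bravin, M.; Feireisl, E.; Roy, A.; Zarnescu, A.} 2026,
{\it On the impact of clusters of rigid balls on the motion of a viscous fluid.}
arXiv:2607.16470.

\item\textsc{Bravin, M.; Ne\v casov\'a, \v S.} 2024,
{\it On the trajectory of a light small rigid body in an incompressible viscous fluid.}
J. Nonlinear Sci. 34, no. 3, Paper 42; arXiv:2211.15610.

\item\textsc{Chemin, J.-Y.; Lerner, N.} 1995,
{\it Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes.}
J. Differential Equations 121, 314--328.

\item\textsc{Dashti, M.; Robinson, J. C.} 2009,
{\it A simple proof of uniqueness of the particle trajectories for solutions of
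the Navier--Stokes equations.} Nonlinearity 22, 735--746.

\item\textsc{Dashti, M.; Robinson, J. C.} 2011,
{\it The motion of a fluid-rigid disc system at the zero limit of the rigid disc radius.}
Arch. Ration. Mech. Anal. 200, 285--312; arXiv:1102.3072.

\item\textsc{Feireisl, E.; Roy, A.; Zarnescu, A.} 2022,
{\it On the motion of a large number of small rigid bodies in a viscous
incompressible fluid.} arXiv:2209.09284.

\item\textsc{He, J.; Iftimie, D.} 2019,
{\it A small solid body with large density in a planar fluid is negligible.}
J. Dynam. Differential Equations 31, 1671--1688; arXiv:1811.06344.

\item\textsc{Heywood, J. G.; Rannacher, R.} 1982,
{\it Finite element approximation of the nonstationary Navier--Stokes problem. I.}
SIAM J. Numer. Anal. 19, 275--311.

\item\textsc{Iftimie, D.; Lopes Filho, M. C.; Nussenzveig Lopes, H. J.} 2006,
{\it Two-dimensional incompressible viscous flow around a small obstacle.}
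Math. Ann. 336, 449--489.

\item\textsc{Lacave, C.; Takahashi, T.} 2017,
{\it Small moving rigid body into a viscous incompressible fluid.}
Arch. Ration. Mech. Anal. 223, 1307--1335; arXiv:1506.08964.

\item\textsc{Ladyzhenskaya, O. A.} 1969,
{\it The Mathematical Theory of Viscous Incompressible Flow.}
Second edition. Gordon and Breach, New York.

\item\textsc{Leray, J.} 1933,
{\it \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques
probl\`emes que pose l'hydrodynamique.} J. Math. Pures Appl. 12, 1--82.

\item\textsc{Silvestre, A. L.; Takahashi, T.} 2014,
{\it The motion of a fluid-rigid ball system at the zero limit of the rigid ball radius.}
Arch. Ration. Mech. Anal. 211, 991--1012.

\item\textsc{Simon, J.} 1987,
{\it Compact sets in the space $L^p(0,T;B)$.}
Ann. Mat. Pura Appl. (4) 146, 65--96.

\item\textsc{Takahashi, T.; Tucsnak, M.} 2004,
{\it Global strong solutions for the two-dimensional motion of an infinite
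cylinder in a viscous fluid.} J. Math. Fluid Mech. 6, 53--77.

\item\textsc{Temam, R.} 1977,
{\it Navier--Stokes Equations: Theory and Numerical Analysis.}
North-Holland, Amsterdam.

\end{description}
}

\end{document}
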